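\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp form of Wilf's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For a numerical semigroup with multiplicity $m$, conductor $c$, embedding dimension $e$ and $L$ elements below $c$, let $W=eL-c$. Wilf asked in 1978 whether $W \ge 0$ always holds, and Svoray recently proved that it fails at most finitely often. We determine how small $W$ can really be. With finitely many exceptions, $2<e<m$ implies $W \ge \min_N (c/N+N^2-N-2) \sim 3(c/2)^{2/3}$, and equality occurs infinitely often. We also prove that $eL > c\ln 2$ holds with no exception at all.
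\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. A \emph{numerical semigroup} is a cofinite submonoid $S$ of $\N$. We always assume $S \ne \N$. Its \emph{genus} $g$ is the size of $\N\setminus S$, its \emph{multiplicity} $m$ is its least positive element, its \emph{conductor} $c$ is the least integer with $c+\N \subseteq S$, and its \emph{embedding dimension} $e$ is the number of its minimal generators. Thus $2 \le e \le m$. We write $L=c-g$ for the number of elements of $S$ smaller than $c$. The \emph{Wilf number} of $S$ is
$$W=eL-c.$$

Wilf's conjecture \cite{W} asserts that $W \ge 0$. One has $W=0$ if $e=2$, and also for $S=m\N\cup(km+\N)$, where $e=m$. The conjecture was proved for $e \le 3$ in \cite{FGH}, for $e \ge m/3$ in \cite{E2} and for $g \le 100$ in \cite{DEF}. In terms of the \emph{depth} $\lceil c/m\rceil$, so named by Eliahou and Fromentin \cite{EF}, it holds in depth at most $3$ \cite{E1}, hence for most semigroups of large genus \cite{Z2}. The strongest result to date is due to Svoray \cite{Sv}. He proved the conjecture for $e=4$, and showed that $W>0$ for all but finitely many $S$ with $2<e<m$.

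\smallskip
In this paper, we find the true size of the least Wilf number. We shall prove that all but finitely many numerical semigroups with $2<e<m$ satisfy
\begin{equation}\label{sharp}
W \,\ge\, \min_{N \ge 1}\Big(\frac cN+N^2-N-2\Big) \,=\, 3\Big(\frac c2\Big)^{2/3}+O(c^{1/3}),
\end{equation}
where $N$ runs over the integers, as well as
\begin{equation}\label{linear}
W \,\ge\, \kappa\,(m+L)
\end{equation}
for an absolute constant $\kappa>0$. Inequality \eqref{sharp} is an equality infinitely often, and both terms in \eqref{linear} have the right order. We shall also see that \emph{every} numerical semigroup satisfies
\begin{equation}\label{ln2}
L/c \,>\, (\ln 2)/e,
\end{equation}
to be compared with the bound $2/(e^2-e+2)$ of \cite{HRW}. We do not settle Wilf's conjecture for the finitely many exceptions.

\smallskip
The proofs are self-contained and do not rely on Svoray's theorem. Like his, they start from Zhai's idea of summing along the lines of a diagram of factorizations \cite{Z1}. The paper \cite{Sv} also separates cases by the size of $c/(em)$, uses entropy in bounded depth, and compares and exchanges generators. More specific credits are given along the way.

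\smallskip
Here is an outline. Section~\ref{s:back} introduces the diagram and its \emph{defect}, and proves \eqref{ln2}. In Section~\ref{s:defect}, we show that a small Wilf number forces a small defect. In Section~\ref{s:typical}, we deduce that most generators have comparable sizes. Section~\ref{s:many} rules out long factorizations, and Section~\ref{s:main} establishes \eqref{sharp} and \eqref{linear}. Some open questions are raised in Section~\ref{s:further}.

\section{Background}\label{s:back}

\subsection{The Ap\'ery diagram}

Let $A$ be the set of minimal generators of $S$ other than $m$. Set
$$d=|A|=e-1, \qquad q=c/m \ge 1, \qquad \alpha_a=a/m>1 \quad (a \in A),$$
so that the depth is $\lceil q\rceil$. We identify $a \in A$ with a unit vector of $\N^A$. A vector $x \in \N^A$ has $x_a$ \emph{factors} equal to $a$. Its \emph{degree} is $\sum_a x_a$ and its \emph{weight} is $w(x)=\sum_a\alpha_ax_a$.

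The \emph{Ap\'ery elements} are the least elements of $S$ in the classes mod $m$. They are smaller than $c+m$. Following \cite{Z1}, write each of them as $m\,w(x)$ with $x$ lexicographically least, and let $\Lambda$ be the set of these $m$ vectors. Then $\Lambda$ is a \emph{downset}: if $0\le x \le y \in \Lambda$, then $x \in \Lambda$. Indeed, $m\,w(x)$ is an Ap\'ery element, and an earlier factorization of it would give an earlier one of $m\,w(y)$.

\begin{notation} For $x \in \Lambda$, we denote
$$\delta(x)=\lceil q-w(x)\rceil, \quad t(x)=w(x)+\delta(x)-q, \quad z(x)=q+1-w(x).$$
The symbols $\PP$ and $\E$ refer to the uniform measure on $\Lambda$, and $\E[F;U]$ means $\E[F\one_U]$. We set $\nu=\E\delta$ and $\iota=\PP(\delta \ge 1)$.
\end{notation}

The integer $\delta(x)\ge 0$ counts the elements of $S$ below $c$ in the class of $m\,w(x)$. Hence $\nu=L/m$ and $W/m=e\nu-q$. Also $\delta<z\le\delta+1$. The map $t$ is a bijection from $\Lambda$ to $\{0,1/m,\dots,(m-1)/m\}$. Thus, for any arc $I$ of $\mathbb R/\Z$, the probability of $t \in I$ is within $1/m$ of the length $|I|$.

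For $\beta \ge 1$ and $0\le t<1$, let $\rho_\beta(t)=\lceil \beta-t\rceil/\beta$, and write $\rho_a=\rho_{\alpha_a}$. The function $\rho_\beta$ is nonincreasing with integral $1$, and one checks at once that
\begin{equation}\label{rho}
\frac1{1+t} \le \rho_\beta(t) \le \frac2{1+t}, \qquad -\frac t\beta\le\rho_\beta(t)-1\le\frac{1-t}\beta.
\end{equation}
By Hermite's identity, $\E\lceil\beta-t\rceil=\lceil m\beta\rceil/m$ for all real $\beta$. So $\E\rho_\beta\ge1$ and $\E\rho_a=1$. Finally, if $a$ is a factor of $y \in \Lambda$, then
$$\delta(y-a)=\delta(y)+\alpha_a\rho_a(t(y)) \ge \max(1,\alpha_a/2).$$

\subsection{Summing along lines}

An \emph{$a$-line} is a maximal subset of $\Lambda$ of the form $\{x,x+a,\dots,x+na\}$. Its \emph{top} is $x+na$. For a function $F$ on $\Lambda$, let $\partial_aF$ be the mean, over $x\in\Lambda$, of the value of $F$ at the top of the $a$-line through $x$. Summation by parts on each line gives
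\begin{equation}\label{parts}
\partial_aF=\E F-\E\big[y_a\big(F(y-a)-F(y)\big)\big].
\end{equation}

\begin{definition} The \emph{defect} of $a \in A$ is $\Delta_a=\partial_a\delta$. We set $\Delta_B=\sum_{a\in B}\Delta_a$ for $B \subseteq A$, and $\Delta=\Delta_A$.
\end{definition}

By the definition and by \eqref{parts}, we have
\begin{equation}\label{defect}
\E[\delta;\,x+a\notin\Lambda] \,\le\, \Delta_a \,=\, \nu-\E[\alpha_ay_a\rho_a].
\end{equation}
In particular $\Delta_a\le\nu$ and $\alpha_a\E y_a \le 2\nu$. The case $\rho=1$ of the next lemma is in \cite[Lemma 2.6]{Sv}.

\begin{lemma} Let $\rho$ be a function of $t$ with $\E\rho=1$, and let $\gamma_a(\rho)=\E[\alpha_ay_a(\rho-\rho_a)]$. Then
\begin{equation}\label{identity}
W/m=\Delta-\sum_a\gamma_a(\rho)+\E[t\rho]+\E[\delta(1-\rho)].
\end{equation}
Moreover $\gamma_a(1) \le p_a \le \iota$, where $p_a=\PP(x+a\in\Lambda)=\PP(x_a\ge1)$. Hence
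\begin{equation}\label{crude}
\Delta \le W/m+\sum_ap_a.
\end{equation}
\end{lemma}
\begin{proof} We have $\Delta_a-\gamma_a(\rho)=\nu-\E[\alpha_ay_a\rho]$ and $\sum_a\alpha_ay_a=q+t-\delta$, whence \eqref{identity}. By \eqref{parts}, $\gamma_a(1)=\partial_at-\E t$. This is at most the probability $p_a$ that $x$ is not the top of its line.
\end{proof}

\subsection{A bound without exceptions}

\begin{proposition}\label{universal} Every downset $Z\subseteq\Lambda$ satisfies $e\,\E[\delta;Z] \ge q\,\PP(Z)/2$. Moreover $eL>c\ln2$.
\end{proposition}
\begin{proof} Summing along the lines of $Z$ gives $\E[\delta;Z]\ge\E[\alpha_ay_a\rho_a;Z]$ for each $a$. Hence, by \eqref{rho},
$$e\,\E[\delta;Z] \,\ge\, \E\Big[\frac{\delta+w}{1+t};Z\Big] \,\ge\, q\,\E\Big[\frac1{1+t};Z\Big].$$
For $Z=\Lambda$, the last mean is $\sum_{u=0}^{m-1}1/(m+u)>\ln2$.
\end{proof}

\subsection{An example}\label{example}

For $N \ge 2$ and $b \ge 2N$, let
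$$S(N,b)=\vs{2N,3N,b,b+1,\dots,b+N-1}.$$
Then $m=2N$ and $e=N+1$. The only gap divisible by $N$ is $N$. In each other class mod $N$, the elements are $a,a+2N,a+3N,\dots$ for some $a \in [b,b+N-1]$. Hence $c\in\{b+2N-1,b+2N\}$ and $L=\lceil c/N\rceil+N-2$, so that
\begin{equation}\label{Wexample}
W=c/N+N^2-N-2+(N+1)(\lceil c/N\rceil-c/N).
\end{equation}
For $b=2N^3-2N$ we get $c=2N^3$. The minimum in \eqref{sharp} is then attained at $N$, and \eqref{sharp} is an equality.

For fixed $N$ and $b\to\infty$, we get $W\sim L$. On the other hand, $\{0,m,m+1\}\cup(2m+\N)$ has $W=m-3$ for $m\ge4$. So neither term in \eqref{linear} can be improved by more than a constant factor.

\subsection{Some notation}

We shall argue along sequences of semigroups, passing freely to subsequences and omitting the index. We write $X\lesssim Y$ if $X\le CY$ for some constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. \emph{Almost all} means a proportion $1-o(1)$.

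\begin{definition} A sequence of distinct numerical semigroups with $2<e<m$ is \emph{critical} if $W \le o(m+L)+O(c^{2/3})$.
\end{definition}

\emph{From now on and up to Theorem~\ref{main}, we fix a critical sequence.} Then $c\to\infty$ and $W\le o(c)$. So $q/2\le e\nu\le q+o(q)$, and in particular $\nu\asymp q/d$.

\section{An upper bound on the defect}\label{s:defect}

The aim of this section is the following result.

\begin{proposition}\label{small} We have $\Delta=o(q)$.
\end{proposition}

\subsection{The case of bounded depth}

Assume that $q$ is bounded. Then $m\to\infty$. Degrees in $\Lambda$ are less than $q+1$, so $d\to\infty$. At most $L\lesssim m/d$ vectors have $\delta\ge1$. A vector with a repeated factor $a$ is of the form $x+a$ with $\delta(x)\ge1$ and $x_a\ge1$, so there are $O(L)$ of these too.

Suppose that $\gtrsim m$ vectors have degree $k$. Then $m\lesssim d^k$. View these vectors as sorted $k$-tuples. Deleting a given entry leaves at most $L$ possibilities, so $m^{k-1}\lesssim L^k$ by the Loomis--Whitney inequality \cite{LW}. Hence $m\asymp d^k$ and $L\lesssim d^{k-1}$. In particular, $k$ is unique. So almost all of $\Lambda$ lies in the set $Y$ of vectors with $\delta=0$ which are sums of $k$ distinct generators.

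\begin{lemma}\label{greedy} For almost all pairs $y=a_1+\dots+a_k$, $y'=b_1+\dots+b_k$ in $Y$, with factors in increasing order, we have $\alpha_{b_j}\ge\alpha_{a_j}-t(y)$ for all $j$.
\end{lemma}
\begin{proof} Suppose that this fails, for some $j$, for a positive proportion of the pairs. Choose such a pair uniformly. The $2k$ random integers $a_i,b_i$ have joint entropy $2k\log d-O(1)$. Hence any two disjoint groups of them have mutual information $O(1)$. For a set $J$ of these variables, let $r(J)$ be the limit of $H(\text{sum of }J)/\log d$, where $H$ denotes entropy.

The function $r$ is monotone and submodular. This is the inequality of \cite{KV} with a bounded error. Indeed, let $U,V,V'$ be the sums of three disjoint groups. Then $H(U+V)\ge H(U\mid V)\ge H(U)-O(1)$, and
\begin{align*}
H(U+V+V')-H(U+V') &\le I(V;U+V+V') \le I\big(V;(U+V,V')\big)\\
&\le H(U+V)+H(V)+H(V')-H(U,V,V')\\
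&\le H(U+V)-H(U)+O(1).
\end{align*}

Let $J_0=\{a_1,\dots,a_k\}$. As an element of $\Lambda$ is determined by its weight, $r(J)=|J|$ whenever $J\subseteq J_0$ or $J\subseteq\{b_1,\dots,b_k\}$.

Fix $l\le j$. For $i\ge j$, replacing $a_i$ by $b_l$ in $y$ gives an element of $S$ below $c$. Since $L\lesssim d^{k-1}$, the set $J=J_0\setminus\{a_i\}$ satisfies $r(J\cup\{b_l\})=|J|$. By submodularity, this property of subsets of $J_0$ is stable under intersection. So it holds for $J=\{a_1,\dots,a_{j-1}\}$, for every $l\le j$. By submodularity again, $r(J\cup\{b_1,\dots,b_j\})=j-1$. This contradicts $r(\{b_1,\dots,b_j\})=j$.
\end{proof}

Since $t$ is equidistributed, we may pick $y\in Y$ with $t(y)=o(1)$ such that the conclusion of the lemma holds for almost all $y'$. By \eqref{defect},
$$d\nu-\Delta \,\ge\, \sum_{j=1}^k\E\lceil\alpha_{a_j}-t(y)-t\rceil-o(1) \,\ge\, w(y)-o(1)\,\ge\, q-o(1).$$
As $d\nu\le q+o(1)$, this proves Proposition~\ref{small} when $q$ is bounded.

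\subsection{Comparing two generators}

\begin{lemma}\label{pair} Let $t$ be any random variable in $[0,1)$, with mean $\tau$, and let $0\le\sigma\le\min(\tau,\pi)$. For $i=1,2$, let $\beta_i\ge1$, $f_i\ge0$, $b_i=\beta_if_i$ and $r_i=\E\rho_{\beta_i}(t)$. Assume that $D_i=v-b_ir_i\ge0$ and that
$$b_1\ge b_2, \qquad \pi(f_1-f_2)\le D_2, \qquad b_1-b_2\le D_2+\sigma(f_1-f_2).$$
Then $2v-b_1r_2-b_2r_1\ge(1-\tau)D_1$.
\end{lemma}
\begin{proof} Set $b=b_1-b_2$, $\phi=f_1-f_2$ and $r=r_2-r_1\le1$. We must show that $rb\le D_2+\tau D_1$. If $\phi\le0$, then $b\le D_2$ and we are done. Otherwise $b\le2D_2$, so we may assume that $\phi>0$, $b>0$ and $r>1/2$. Note that we are done whenever
\begin{equation}\label{enough}
\tau\phi\le(1-r)b,
\end{equation}
since then $rb\le b-\sigma\phi\le D_2$.

\smallskip
\textbf{Case 1.} $\beta_1\ge\beta_2$. Let $n=\lceil\beta_1-t\rceil\ge\beta_1/(1+t)$. By \eqref{rho},
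$$\beta_1(1+\rho_{\beta_1}-\rho_{\beta_2})\ge n-\beta_1\frac{1-t}{1+t}\ge nt\ge t.$$
So $\beta_1(1-r)\ge\tau$. As $b\ge\beta_1\phi$, we get \eqref{enough}.

\smallskip
\textbf{Case 2.} $u=\beta_1/\beta_2<1$. We have $r_1\ge1/\beta_1$ and $r_2\le1+(1-\tau)/\beta_2$. Set $s=b/b_1$, so that $\phi=(1-u+su)f_1$. Then
$$(1-r)b-\tau\phi\ge\big(s(1-u+\tau u)-\tau(1-u+su)\big)f_1=(s-\tau)(1-u)f_1.$$
So \eqref{enough} holds if $s\ge\tau$. Assume now $s<\tau$. From $1/2<r\le1-\tau/\beta_2$ we get $2\tau<\beta_2$, whence $\tau(2r_2-1)\le1$. Therefore
$$rb\le\tau b_1r=\tau(r_2b-D_2+D_1)\le\tau(2r_2-1)D_2+\tau D_1\le D_2+\tau D_1. \qedhere$$
\end{proof}

\subsection{The case of unbounded depth}

Assume now $q\to\infty$. By \eqref{crude}, $\Delta\le d+o(q)$. So we may assume $d\gtrsim q$, i.e. that $\nu$ is bounded. We shall cut $\Lambda$ into pieces on which the proportions of the various factors are almost constant.

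Fix an integer $N\ge2$. The implied constants below do not depend on it. Split $A$ into at most $N^2$ classes $A_j$, according to the value $\beta_j$ of $\min(N,\lfloor N\alpha_a\rfloor/N)$. For $a\in A_j$, we have
\begin{equation}\label{round}
|1-\alpha_a/\beta_j|\le\alpha_a/N, \qquad \rho_a\ge\rho_{\beta_j}-2/N.
\end{equation}
Let $M_j(y)=\sum_{a\in A_j}\alpha_ay_a$. Give $y$ the random label
$$\omega=\big(\lfloor U_j+N^3M_j(y)/q\rfloor\big)_{j\,:\,\beta_j<N},$$
where the $U_j$ are independent and uniform in $[0,1)$. Let $G_\omega(y)$ be the probability that $y$ gets the label $\omega$, and let $\E_\omega$ be the conditional mean given $\omega$.

The sum $\sum_\omega|G_\omega(y)-G_\omega(y-a)|$ is at most $2N^3\alpha_a/q$, and it vanishes if $\alpha_a\ge N$. Hence
\begin{equation}\label{cross}
\sum_{a,\omega}\E\big[y_a\,\delta(y-a)\,|G_\omega(y)-G_\omega(y-a)|\big]\le4N^3(\nu+N)=o(q).
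\end{equation}
The label determines $M_j$ to within $2q/N^3$ if $\beta_j<N$. Since $\sum_jM_j=q+t-\delta$, it follows that
\begin{equation}\label{frozen}
\sum_j\E|M_j-\E_\omega M_j|=O(q/N).
\end{equation}

Given $\omega$, let $v,\pi,\tau,\sigma$ be the conditional means of $\delta$, $\one_{\delta=0}$, $t$, $t\one_{\delta=0}$. Set $b_j=\E_\omega M_j/|A_j|$, $f_j=b_j/\beta_j$ and $r_j=\E_\omega\rho_{\beta_j}$. The four functions $F$ below satisfy $0\le F\le\delta$, so $\partial_a(FG_\omega)\ge0$. Expanding this by \eqref{parts} and averaging over $a\in A_j$ gives the last column.
$$
\begin{array}{l|l|l}
F & F(y-a)-F(y) & \\ \hline
\one_{\delta\ge1} & \one_{\delta=0} & \pi f_j\le1-\pi+\eps_j\\
\delta-\one_{\delta\ge1} & \alpha_a\rho_a-\one_{\delta=0} & b_jr_j-\pi f_j\le v-1+\pi+\eps_j\\
t\one_{\delta\ge1} & t\one_{\delta=0}+\alpha_a\rho_a-\alpha_a & \sigma f_j+b_jr_j-b_j\le\tau-\sigma+\eps_j\\
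\delta-t\one_{\delta\ge1} & \alpha_a-t\one_{\delta=0} & b_j-\sigma f_j\le v-\tau+\sigma+\eps_j
\end{array}
$$
Here the errors $\eps_j=\eps_j(\omega)\ge0$ come from \eqref{round}, \eqref{cross} and \eqref{frozen}. They satisfy $\E\bar\eps=O(\nu/N)$, where a bar denotes the average with weights $|A_j|/d$.

Take two classes $i,j$. Add row 1 for $i$ to row 2 for $j$, and row 4 for $i$ to row 3 for $j$. Together with the case $i=j$, this yields the hypotheses of Lemma~\ref{pair}, with $v+2\eps_i+2\eps_j$ in place of $v$. Setting $D_j=\max(v-b_jr_j,0)\le v$, we get
$$2v+4\eps_i+4\eps_j-b_ir_j-b_jr_i\ge(1-\tau)\min(D_i,D_j)\ge(1-\tau)D_iD_j/v,$$
with the convention $0/0=0$. Averaging over $i,j$ gives
$$R:=v+4\bar\eps-\bar b\,\bar r\,\ge\,(1-\tau)\bar D^2/(2v).$$
Now $d\bar b=q+\tau-v$, $\bar r\le2$, $\E\bar r\ge1$ and $d\nu\le q+o(q)$. Hence $\E R=O(\nu/N)$. By Cauchy--Schwarz, $\E[(1-\tau)\bar D]=O(\nu N^{-1/2})$.

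The labels with $1-\tau<N^{-1/4}$ have total probability at most $4N^{-1/4}$, since $1-t\le2N^{-1/4}$ on at least half of their mass. For these labels we use $\bar D\le v\le R+4q/d$. Altogether, $\E\bar D=O(\nu N^{-1/4})$. Finally, \eqref{defect}, \eqref{round} and \eqref{frozen} give
$$\Delta\le d\,\E\bar D+O(q/N)=O(qN^{-1/4}).$$
As $N$ is arbitrary, Proposition~\ref{small} is proved. \qed

\section{Typical generators}\label{s:typical}

\subsection{A packing inequality}

When all $k_a=1$, the following is a form of \cite[Lemma 2.7]{Sv}.

\begin{lemma}\label{packing} Let $B\subseteq A$. For $a\in B$, let $k_a\ge1$ and $X_a=\{x\in\Lambda \mid x+k_aa\in\Lambda\}$. Let $X=\bigcap_{a\in B}X_a$. Then
$$\sum_{a\in B}\PP(x\in X,\ x_a<k_a)\le1-\PP(X).$$
\end{lemma}
\begin{proof} Send each pair $(x,a)$ counted on the left to the $y\in\Lambda$ with $w(y)\equiv w(x)-k_a\alpha_a \bmod 1$. Then $y\notin X$, for otherwise $y+k_aa=x$, contrary to $x_a<k_a$. If $(x',a')$ has the same image, then $x+k_{a'}a'$ and $x'+k_aa$ lie in $\Lambda$ and have congruent weights. So they are equal, and $x_a<k_a$ forces $(x',a')=(x,a)$.
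\end{proof}

Let $n_a(x)$ be the largest $n$ with $x+na\in\Lambda$. It has the same law as $x_a$, and $\PP(n_a=n)$ is nonincreasing in $n$.

\begin{proposition} We have $d\to\infty$.
\end{proposition}
\begin{proof} Suppose that $d\ge2$ is constant. Then $q\to\infty$. We may assume that $\alpha_a/q\to s_a\in[0,1]$ and that $z/q$ has a limit law. This law has positive mean, as $\nu\asymp q$. Since $0<z-\alpha_an_a$ has mean at most $\Delta_a+1=o(q)$, it is also the limit law of $\alpha_an_a/q$. By the monotonicity of $\PP(n_a=n)$, it has no positive atom if $s_a=0$, and its least positive atom is $s_a$ otherwise. Hence all $s_a$ have a common value $s$. If $s=1$, then $\Lambda$ has no vector of degree $2$, and $e=m$. So $s<1$.

Apply Lemma~\ref{packing} with $B=A$, taking $k_a=1$ if $s>0$ and $k_a=\lceil q/(4d\alpha_a)\rceil$ if $s=0$. Up to $o(m)$ vectors, every $X_a$ coincides with $\{z>sq/2\}$ in the first case, and with $\{z>q/(4d)\}$ in the second. So the same is true of $X$. Moreover $1-\PP(X)\ge\PP(n_a<k_a)\gtrsim1$. In view of their weight, almost all $y\notin X$ satisfy $\sum_a\lfloor y_a/k_a\rfloor\ge2$.

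Let $j(y)$ count the $a$ with $y_a\ge k_a$. Since $\PP(X_a)=\PP(x_a\ge k_a)$, we have $\PP(x\in X_a,\,x_a<k_a)=\PP(x\notin X_a,\,x_a\ge k_a)$. So the lemma gives
$$\E[j;\,y\notin X]\le\PP(y\notin X)+o(1).$$
Thus $j(y)=1$ for almost all $y\notin X$. Hence, for some $a$, there are $\gtrsim m$ vectors $y\notin X$ with $y_a\ge2k_a$. Let $b\ne a$. For almost all of them, $y-k_aa\in X_b$ and $y\notin X_b$. Then $y'=y-k_aa+k_bb$ lies in $\Lambda\setminus X_a$ and has $j(y')\ge2$. This is a contradiction.
\end{proof}

\subsection{The median weight}

\begin{lemma}\label{heavy} For every constant $M$, only $o(d)$ generators satisfy $\alpha_a\le M\nu$.
\end{lemma}
\begin{proof} Suppose otherwise. Then $\nu\gtrsim1$, so $\sum_a\E[\alpha_ay_az]\le(q+1)(\nu+1)\lesssim d\nu^2$. Hence $\gtrsim d$ generators satisfy
$$\alpha_a\le M\nu, \qquad \Delta_a=o(\nu), \qquad \E[\alpha_ay_az]\lesssim\nu^2.$$
Take such an $a$. Summing along lines gives $\E[y_a(y_a-1)]=2\E[y_an_a]$, and $\alpha_an_a<z$. So $V=\alpha_ay_a/\nu$ has bounded second moment, while $\E V\ge1/2-o(1)$ by \eqref{defect}. Thus $\PP(1/8\le V\le C)\gtrsim1$ for some constant $C$. Splitting this range dyadically, we find $k_a$ with
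$$k_a\alpha_a\ge\nu/8, \qquad \PP(k_a\le y_a<2k_a)\ge\theta,$$
where $\theta>0$ is a constant.

The set $X_a$ of Lemma~\ref{packing} is contained in $\{z>k_a\alpha_a\}$. On an $a$-line with top $y$, their difference is empty if $\delta(y)=0$, and otherwise occupies a proportion at most $z(y)/(k_a\alpha_a)\le16\delta(y)/\nu$. So the difference has probability at most $16\Delta_a/\nu=o(1)$.

The sets $\{z>k_a\alpha_a\}$ are nested and $d\to\infty$. Hence we may choose a set $B$ of $\lceil2/\theta\rceil$ such generators whose sets $X_a$ agree up to $o(m)$ vectors. Each term in Lemma~\ref{packing} then equals $\PP(k_a\le y_a<2k_a)-o(1)$. Their sum exceeds $1$, a contradiction.
\end{proof}

\begin{notation} Let $\alpha$ be a median of the $\alpha_a$, equal to one of them. Set $h=q/\alpha\ge1/2$ and $f=h/d\asymp\nu/\alpha$. We call $a\in A$ \emph{typical} if $\alpha/5\le\alpha_a\le5\alpha$. We denote by $\ell(y)\le10h$ the number of typical factors of $y\in\Lambda$.
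\end{notation}

\begin{proposition}\label{typical} We have $f\to0$, and almost all generators are typical. For almost all $y\in\Lambda$, the typical factors have total weight $q-o(q)$, so that $\ell(y)\ge h/6$.
\end{proposition}
\begin{proof} Lemma~\ref{heavy} gives $f\to0$. As $\sum_a\alpha_a\E[y_a\delta]\lesssim d\nu^2$, it also shows that almost all $a$ satisfy $\E[y_a\delta]=o(\nu)$, in addition to $\Delta_a=o(\nu)$. Take such an $a$, and draw $x\in\Lambda$ with probability proportional to $\delta(x)$. With probability $1-o(1)$, we have $x+a\in\Lambda$ and $\delta(x+a)\le\delta(x)/10$. By \eqref{rho}, this implies $0.45\,\delta(x)\le\alpha_a\le2\delta(x)$. So any two such generators have weights within a factor $5$, and they are all typical. The last claim follows from $\alpha_a\E y_a\le2\nu$ and $\E\delta=o(q)$.
\end{proof}

Call $x\in\Lambda$ \emph{deep} if $\delta(x)\ge\alpha/10$. Removing a typical factor always yields a deep vector. We have
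\begin{equation}\label{deep}
\PP(x\text{ deep})\lesssim f, \qquad \sum_a\PP(x\text{ deep},\ x+a\notin\Lambda)\le10\Delta/\alpha.
\end{equation}

\subsection{Replacing factors}

\begin{lemma}\label{replace} Fix $j\ge1$, and suppose that $\PP(\ell\ge j)\gtrsim1$. Then almost all vectors of degree $j$ in $\N^A$ belong to $\Lambda$. In particular, $m\gtrsim d^j$.
\end{lemma}
\begin{proof} Start from a uniform $y\in\Lambda$ with $\ell(y)\ge\max(j,h/6)$. Repeat the following step $j$ times: remove a uniformly chosen remaining typical factor of $y$, then add an independent uniform typical generator. Stop if the result leaves $\Lambda$.

Assume that before a step, each vector has probability $\lesssim1/m$. There are $\gtrsim h$ factors to choose from. So after the removal, each vector $x$ has probability $\lesssim(d+10h)/(hm)\lesssim1/(fm)$, and only deep vectors occur. By \eqref{deep}, we stop with probability $\lesssim\Delta/(\alpha fd)=\Delta/q=o(1)$. After the addition, each vector has probability $\lesssim h/(fmd)=1/m$ again.

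Thus we reach the end with probability $1-o(1)$. The sum of the $j$ added generators then lies in the downset $\Lambda$.
\end{proof}

\section{The case of many factors}\label{s:many}

When $h\to\infty$, the terms of \eqref{identity} must be compared much more precisely than in Section~\ref{s:defect}.

\begin{proposition}\label{many} The conditions $h\to\infty$, $\iota\lesssim f$ and $W/m\le o(1+\Delta)$ cannot hold together.
\end{proposition}

Throughout this section, we assume that they do. If $|\rho-1|\le2/\alpha$, then for all $a$ we have
\begin{equation}\label{each}
\gamma_a(\rho)\le\iota+4\nu/\alpha\lesssim f, \qquad |\E[\delta(1-\rho)]|\lesssim f.
\end{equation}

\subsection{Two counting lemmas}

For a nonempty set $B$ of typical generators, let $K_B=f|B|$, and let $\ell_B(y)$ count the $b\in B$ with $y_b\ge1$.

\begin{lemma}\label{avoid} There is a constant $\mu>0$ such that
$$\PP(\ell_B\le\mu K_B)\lesssim\Delta_B/(\alpha K_B)+2^{-\mu K_B}.$$
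\end{lemma}
\begin{proof} The set $Z_j=\{\ell_B\le j\}$ is a downset. By Proposition~\ref{universal}, $u_j=\E[\delta;Z_j]$ satisfies $u_j\gtrsim\alpha f\,\PP(Z_j)$. For $x\in Z_j$ and $b\in B$, either $x+b\notin\Lambda$, or $x+b\in Z_{j+1}$ and $\delta(x)\le\delta(x+b)+10\alpha$. Hence, for some constant $C$,
$$|B|u_j\le\Delta_B+(j+1)\big(u_{j+1}+10\alpha\PP(Z_{j+1})\big)\le\Delta_B+C(j+1)u_{j+1}/f.$$
Let $\mu=1/(4C)$. Then $u_j\le\Delta_B/|B|+u_{j+1}/2$ whenever $j+1\le2\mu K_B$. Iterate from $j=\lfloor\mu K_B\rfloor$, use $u_j\le\nu$, and divide by $\alpha f\asymp\nu$.
\end{proof}

\begin{lemma}\label{exchange} Let $B,B'$ be sets of typical generators with $|B'|\gtrsim d$. Let $U,U'\subseteq\Lambda$, with $\ell_B\ge\mu K_B/2$ on $U$. Assume that replacing a factor $b\in B$ of a vector of $U$ by any $a\in B'$ gives a vector in $U'$ or outside $\Lambda$. Then $\PP(U)\lesssim\PP(U')+\Delta/q$.
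\end{lemma}
\begin{proof} Let $X$ be the set of vectors obtained from $U$ by removing a factor in $B$. They are deep, and each arises at most $|B|$ times. So $\PP(X)\gtrsim f\,\PP(U)$. Counting the pairs in $X\times B'$ and using \eqref{deep}, we get $|B'|\PP(X)\le10\Delta/\alpha+10h\,\PP(U')$.
\end{proof}

\subsection{Concentration of the weights}

\begin{lemma}\label{narrow} Let $\eps=(1+\Delta)/h$. The following hold.
\begin{enumerate}
\item[(i)] Almost all generators satisfy $\alpha_a=\alpha+o(1)$. Moreover $\eps\to0$ and $\nu\ge(1-o(1))\alpha f$.
\item[(ii)] For some constant $C_0$, each of $[\alpha-C_0\eps,\alpha]$ and $[\alpha,\alpha+C_0\eps]$ contains at least $d/4$ of the weights $\alpha_a$.
\item[(iii)] For every arc $I$ with $|I|\ge\eps$ and every typical $a$,
$$\PP(\delta\ge1,\ t\in I)\lesssim f|I|, \qquad \E[y_a;\,t\in I]\lesssim f|I|.$$
\end{enumerate}
\end{lemma}
\begin{proof} Fix $0<\theta\le1/5$. Let $B$ and $B'$ consist of the $\lfloor\theta d\rfloor$ lightest and heaviest typical generators, respectively. Let $s$ be the distance between their weights, or $1$ if this is smaller. Lemma~\ref{exchange} applies to $U=\{z\le s,\ \ell_B>\mu K_B\}$ with $U'=\emptyset$. Together with Lemma~\ref{avoid}, it gives
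\begin{equation}\label{edge}
s-1/m-\PP(\delta\ge1,\ t\ge1-s)\,\le\,\PP(z\le s)\,\lesssim\,\Delta/q+1/h.
\end{equation}
Since $\iota\to0$, we get $s\to0$ for each $\theta$. So almost all $a$ have $\alpha_a=\alpha+o(1)$.

Take $\rho=\rho_\alpha$. For these $a$, the function $\alpha_a(\rho-\rho_a)$ is bounded, and it is $o(1)$ outside a common arc of length $o(1)$. So their $\gamma_a(\rho)$ add up to $o(h)$. By \eqref{each}, the other generators contribute at most $o(h)$ too. Thus $W/m\ge\Delta-o(h)$ by \eqref{identity}. This gives $\Delta=o(h)$ and $e\nu\ge q-o(q)$, proving (i).

Now let $\theta=1/5$. At least $d/2$ typical generators have weights in one interval of length $s$. Add them to the vectors with $\delta\ge k\ge1$ and $t\in I$, where $\lambda=|I|\ge\max(\eps,s)$. We obtain
$$\frac d2\,\PP(\delta\ge k,\,t\in I)\le\sum_a\PP(\delta\ge k,\,x+a\notin\Lambda)+10h\,\PP(\delta\ge k-\lceil10\alp\rceil,\,t\in I')$$
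for some arc $I'$ of length at most $2\lambda$. For $k=1$, this gives $\PP(\delta\ge1,\,t\in I)\lesssim f\lambda$.

Next, let $\Phi$ be the maximum of $\sum_{k\ge1}\PP(\delta\ge k,\,t\in I_k)$ over all sequences of arcs $I_k$ of length $\lambda$. Summing over $k$ gives $\Phi\lesssim\Delta/d+f(\alpha\lambda+\Phi)$, whence $\Phi\lesssim\alpha f\lambda$. Therefore
$$\E[y_a;\,t\in I]\le\sum_{k\ge1}\PP(\delta\ge k\lfloor\alpha_a\rfloor,\ t\in I-k\alpha_a)\le\Phi/\lfloor\alpha_a\rfloor\lesssim f\lambda.$$
If $s\ge\eps$, then \eqref{edge} now reads $s\lesssim\eps+fs$. So $s\lesssim\eps$ in any case, and (ii) and (iii) follow.
\end{proof}

We shall choose, in this order, large constants $k\in\N$ and $K\ge2C_0+2$, and small constants $\xi,\eta>0$ with $J=\eta^{-2}\in\N$.

Sort the generators with $|\alpha_a-\alpha|\le K\eps$ by increasing weight. After discarding fewer than $J$ of them, cut them into consecutive blocks $Q_1,\dots,Q_J$ of equal size. Their union $Q$ is the \emph{core}. A generator is \emph{near} if $K\eps<|\alpha_a-\alpha|\le\xi$, and \emph{far} if $|\alpha_a-\alpha|>\xi$.

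Let $\bar\alpha$ and $\bar n(t)$ be the averages of $\alpha_a$ and $\lceil\alpha_a-t\rceil$ over $Q$. We apply \eqref{identity} with $\rho=\bar n/\bar\alpha$, a convex combination of the $\rho_a$ for $a\in Q$. Write $\gamma_a=\gamma_a(\rho)$, and note that
\begin{equation}\label{split}
\alpha_a(\rho-\rho_a)=(\alpha_a-\bar\alpha)\rho+\big(\bar n-\lceil\alpha_a-t\rceil\big).
\end{equation}

\subsection{The near generators}

\begin{lemma}\label{near} For suitable $k,K,\xi$, we have $\sum_{a\text{ near}}(\gamma_a-\Delta_a/2)\le1/20$.
\end{lemma}
\begin{proof} Split the near generators into classes $B$, given by $s<\pm(\alpha_a-\alpha)\le2s$ with $s=2^{-i}\xi$ and a fixed sign. Here $s\ge K\eps/2$. For $a\in B$, the function \eqref{split} is bounded, and it is $O(s)$ outside an arc of length $4s$. So Lemma~\ref{narrow}(iii) gives
$$\sum_{a\in B}\gamma_a\le C_1sK_B,$$
with $C_1$ independent of $k,K,\xi,\eta$. The classes with $\mu K_B<2k+\log_2(1/s)$ contribute $O(\xi(k+\log(1/\xi)))$ in total. This is at most $1/20$ for small $\xi$. It remains to show that $\Delta_B\ge2C_1sK_B$ for every other class.

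If the sign is $+$, let $B'$ be the set of generators with weight in $[\alpha-C_0\eps,\alpha]$, and put
$$T_j=\{y\in\Lambda \mid -3(k-j)s\le w(y)-q<js\}.$$
If the sign is $-$, use $[\alpha,\alpha+C_0\eps]$ instead, and put $T_j=\{z\le js\}$. In both cases, Lemma~\ref{narrow}(iii) gives $\PP(T_0)=o(s)$ and $\PP(T_k)\ge ks-\eps-o(s)$, provided $3k\xi\le1$.

Replacing $b\in B$ by $a\in B'$ lowers the weight in the first case and raises it in the second, by an amount between $s$ and $3s$. So Lemma~\ref{exchange} applies to $U=U_j$ and $U'=U_{j-1}$ for $1\le j\le k$, where
$$U_j=T_j\cap\{\ell_B>\mu K_B-(k-j)\}.$$
Hence $\PP(U_k)\le C(k)\eps+o(s)$. For $K$ large in terms of $k$, it follows that $\PP(\ell_B\le\mu K_B)\ge ks/2$. Lemma~\ref{avoid} then yields $ks\lesssim\Delta_B/K_B+s$, with a constant independent of $k$. For large $k$, this is the desired bound.
\end{proof}

\subsection{The far generators}

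\begin{lemma}\label{far} Eventually, every far generator satisfies $\Delta_a-\gamma_a\ge\xi^2\Delta_a/3$.
\end{lemma}
\begin{proof} Choose $\lambda\ge\eps$ tending to $0$ so that $A'=\{a \mid |\alpha_a-\alpha|\le\lambda\}$ contains almost all generators. Let $X=\{\alpha<z\le\alpha+1\}$. We claim that, uniformly over arcs $I$,
\begin{equation}\label{flat}
\E[\alpha+\delta;\ \delta\ge1,\ x\notin X]=o(\nu), \qquad \PP(x\in X,\ t\in I)\le(|I|+o(1))f.
\end{equation}
For the first estimate, consider the pairs $(x,a)$ with $\delta(x)\ge1$, $x\notin X$ and $a\in A'$, each counted with mass $(\alpha+\delta(x))/m$. Those with $x+a\notin\Lambda$ have mass at most $2\alpha\Delta=o(d\nu)$. Those with $\delta(x+a)\ge1$ have mass $\lesssim h(\alpha\iota+\nu)=o(d\nu)$. For the others, $z(x)$ is within $\lambda$ of $\alpha$ or $\alpha+1$, so their mass is $\lesssim d\alpha f\lambda=o(d\nu)$.

The second estimate follows by adding the generators of $A'$ to $X$, since $\Delta=o(h)$ and each vector has at most $(1+o(1))h$ factors in $A'$.

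Now let $a$ be far, and set $\zeta=|\alpha_a-\alpha|>\xi$. We have
$$\nu-(\Delta_a-\gamma_a)=\E[\alpha_ay_a\rho]=\alpha_a\sum_{n\ge1}\E\big[\rho(t(x+na));\,x+na\in\Lambda\big].$$
Each $x$ contributes at most $4\delta(x)$ under the mean. By \eqref{flat}, the vectors $x\notin X$ contribute $o(\nu)$. So do the $x\in X$ with $\delta(x+a)\ge1$, since then $x+a\notin X$.

There remain the $x\in X$ with $\delta(x+a)=0$. These exist only if $\zeta<1$. Moreover $t(x+a)$ lies in $[\zeta,1)$ if $\alpha_a>\alpha$, and in $[0,1-\zeta)$ otherwise. Recall that $\rho$ is nonincreasing, lies between $1/2$ and $2$, and has integral $1$. By \eqref{flat}, up to $o(\nu)$ these $x$ contribute at most
$$(\alpha+\zeta)(1-\zeta)f \qquad\text{or}\qquad \alpha(1-\zeta/2)f,$$
respectively. Both are at most $(1-\xi^2)\alpha f$. We conclude using $\alpha f\le(1+o(1))\nu$ and $\Delta_a\le\nu$.
\end{proof}

\subsection{The core}

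\begin{lemma}\label{core} We have $\sum_{a\in Q}\gamma_a\le(1-\eta)\Delta_Q+(C_2\eta^2+o(1))\Theta$, where $\Theta=K\eps h$ and $C_2$ is independent of $\eta$.
\end{lemma}
\begin{proof} Let $Y_j=\sum_{a\in Q_j}y_a$, and let $I$ be the arc $[\alpha-K\eps,\alpha+K\eps]$. We first show that, for all $i,j$,
\begin{equation}\label{balance}
\E|Y_j-Y_i|=o(h), \qquad \E[(Y_j-Y_i)_+;\,t\in I]\le\Delta_{Q_i}+o(\Theta).
\end{equation}
Fix $\theta>0$. Let $G$ be the function $(Y_j-Y_i)/(\theta h)-1$ truncated to $[0,1]$, and let $F=G\one_{\delta\ge1}$. By \eqref{parts},
$$\partial_aF=\E F-\E[y_aG;\,\delta=0]-\E\big[y_a(G(y-a)-G(y))\big].$$
Subtract the sum of these over $Q_j$ from their sum over $Q_i$. Since $0\le\partial_aF\le\Delta_a$ and $|Q_i|=|Q_j|$, we get
$$\E[(Y_j-Y_i)G;\,\delta=0]\le\Delta_{Q_i}+10\,\theta^{-1}\PP(Y_j-Y_i\ge\theta h-1).$$
The right side is $o(h)$, while $\iota\to0$ and $\theta$ is arbitrary. This proves the first part of \eqref{balance}, so the last term above is $o(1)$. The second part follows, since $2\theta h\,\PP(t\in I)\lesssim\theta\Theta$ and $h\,\PP(\delta\ge1,\,t\in I)=o(\Theta)$.

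Consider the first term in \eqref{split}. The widths of the blocks add up to at most $2K\eps$, and $\E Y_j\lesssim h/J$. So replacing each $\alpha_a$ by the average over its block changes $\E[\rho\sum_Qy_a(\alpha_a-\bar\alpha)]$ by $O(\Theta/J)$. The block averages have mean $\bar\alpha$, so what remains is $o(\Theta)$ by \eqref{balance}.

The second term in \eqref{split} vanishes on $Q$ unless $t\in I$. For $t\in I$, the integer $\lceil\alpha_a-t\rceil$ is either constant on $Q$, or jumps once by $1$ as $\alpha_a$ increases. In the latter case, let $Q_l$ contain the last generator before the jump. Then
\begin{align*}
\sum_{a\in Q}y_a(\bar n-\lceil\alpha_a-t\rceil)&\le\frac{J-l+1}J\sum_{j\le l}Y_j-\frac{l-1}J\sum_{i>l}Y_i\\
&\le\frac1J\sum_{j\le l<i}(Y_j-Y_i)+\frac{10h}J.
\end{align*}
So this term contributes at most $\sum_iE_i+O(\Theta/J)$, where
$$E_i=\frac1J\sum_{j<i}\E[(Y_j-Y_i)_+;\,t\in I].$$
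If $i-1\le(1-\eta)J$, then $E_i\le(1-\eta)\Delta_{Q_i}+o(\Theta)$ by \eqref{balance}. There are at most $\eta J$ other indices. For these, we bound $(1-\eta)E_i$ by \eqref{balance}, and $\eta E_i$ by the trivial estimate $E_i\lesssim\Theta/J$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}] By \eqref{each}, the discarded generators and the last term of \eqref{identity} cost $o(1)$. Also $\E[t\rho]\ge\E t/2=1/4-o(1)$. Recall that $\Theta=K(1+\Delta)$, and choose $\eta\le\xi^2/3$ with $C_2K\eta\le1/4$. Then Lemmas~\ref{near}, \ref{far} and \ref{core} eventually give
$$W/m\,\ge\,\eta\Delta+1/6-(\eta/4+o(1))(1+\Delta)\,\ge\,\eta(1+\Delta)/2,$$
a contradiction.
\end{proof}

\section{A lower bound on $W$}\label{s:main}

\subsection{Only one typical factor}

We return to an arbitrary critical sequence.

\begin{proposition}\label{one} Almost all $y\in\Lambda$ satisfy $\ell(y)=1$.
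\end{proposition}
\begin{proof} By Proposition~\ref{typical}, $\ell\ge1$ for almost all $y$. Suppose that $\PP(\ell\ge2)\gtrsim1$. Lemma~\ref{replace} gives $m\gtrsim d^2$, and even $m\gtrsim d^3$ if $h\to\infty$. Since $c^{2/3}/m\asymp\nu^{2/3}(d^2/m)^{1/3}$, we obtain
\begin{equation}\label{Wsmall}
W/m\le O(1)+o(\nu), \qquad\text{and}\qquad W/m\le o(1+\nu)\ \text{ if } h\to\infty.
\end{equation}

\smallskip
\textbf{Case 1.} $\Delta=o(\nu)$. Apply Lemma~\ref{packing} to the set of all typical generators, with $k_a=1$. Since $h=o(d)$, it gives $d\,\PP(X)\le1+o(1)$. By \eqref{deep}, the deep vectors outside $X$ have probability $o(f)$. Hence
$$\E\ell\le(d+10h)\,\PP(x\text{ deep})\le1+o(h).$$
As $\E\ell\gtrsim h$, we find that $h$ is bounded. So $\E\ell\le1+o(1)$, a contradiction.

\smallskip
From now on, we assume $\Delta\gtrsim\nu$. If $x$ is not deep, then $x+a\notin\Lambda$ for every typical $a$. Therefore $\iota\lesssim f+\Delta/d$, and
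$$\sum_ap_a\le10h+o(d)\,\iota\le O(h)+o(\Delta).$$
By \eqref{crude} and \eqref{Wsmall}, it follows that $\Delta\lesssim h$. Thus $\iota\lesssim f$.

\smallskip
\textbf{Case 2.} $h\to\infty$. This contradicts \eqref{Wsmall} and Proposition~\ref{many}.

\smallskip
\textbf{Case 3.} $h$ is bounded. Then $\iota\lesssim1/d$, so almost all $y$ have $\delta=0$ and only typical factors. If $\gtrsim m$ of them have degree $j$, then $m\asymp d^j$ by Lemma~\ref{replace}. So almost all $y$ have the same degree $j\ge2$. By that lemma again, a uniform $y\in\Lambda$ is within $o(1)$, in total variation, of a sum of $j$ independent uniform generators.

Now $w(y)-q$ tends in law to the uniform measure on $[0,1]$. Hence $\alpha_a-q/j$, for uniform $a$, is tight, and any limit law has this uniform measure as its $j$th convolution power. Such a law has compact support, so its Fourier transform is entire. Its $j$th power is $(\exp(iu)-1)/(iu)$, which has simple zeros. This is impossible for $j\ge2$.
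\end{proof}

\begin{proposition}\label{divisor} There is a divisor $N$ of $m$, with $N\sim e$, such that eventually each vector of $\Lambda$ has at most one factor not divisible by $N$.
\end{proposition}
\begin{proof} By Propositions~\ref{typical} and \ref{one}, there is $\theta\to0$ such that almost all $y\in\Lambda$ have the form $x+a$ with $x\in X=\{x\in\Lambda \mid w(x)\le\theta q\}$. Thus $m\le(1+o(1))d|X|$, and
$$(1-\theta)q|X|\le\sum_{x\in X}\delta(x)\le L\le(1+o(1))qm/d\le(1+o(1))q|X|.$$
It follows that $m\sim d|X|$, and that only $o(|X|)$ vectors outside $X$ have $\delta\ge q/4$.

Let $R\subseteq\Z/m\Z$ be the set of classes of the $m\,w(x)$ for $x\in X$. Let $v\in\Lambda$ satisfy $\delta(v)\ge q/3$, and let $r$ be the class of $m\,w(v)$. For $x\in X$, the vector of $\Lambda$ in the class of $m\,w(v+x)$ has
$$\delta\ge\delta(v)-\lceil w(x)\rceil\ge\delta(v)-2w(x)\ge q/4.$$
Hence $|(R+r)\setminus R|=o(|R|)$, uniformly in $v$.

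This applies to all $r\in R$. So the same estimate holds for $r\in H=R-R$, and then for $r\in H+H$. Therefore $H+H\subseteq H$, i.e. $H$ is a subgroup. Each of its elements has $(1-o(1))|R|$ representations as a difference, so $|H|\sim|R|$. Thus $H=N\Z/m\Z$ with $N\sim e$, and $N$ divides $m\,w(v)$ whenever $\delta(v)\ge q/3$.

Finally, suppose that the vector $a+b$ lies in $\Lambda$, with $\alpha_a\le\alpha_b$. Then $\delta(a)\ge1$ and $\delta(a)>(q-1)/2$. So $\delta(a)\ge q/3$, and $N$ divides $a$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main} There is a constant $\kappa>0$ such that all but finitely many numerical semigroups with $2<e<m$ satisfy
$$W\ge\min_{N\ge1}\Big(\frac cN+N^2-N-2\Big) \qquad\text{and}\qquad W\ge\kappa\,(m+L).$$
The first inequality is an equality for $S(N,2N^3-2N)$, for every $N\ge2$.
\end{theorem}
\begin{proof} The last claim was checked in Section~\ref{example}. If the theorem fails, there is a critical sequence along which either the first inequality always fails, or $W\le o(m+L)$. Let $N$ be given by Proposition~\ref{divisor}.

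Let $T=\{s\in\N \mid Ns\in S\}$. Then $NT$ is generated by those minimal generators of $S$ which are divisible by $N$. If $T=\N$, then $N=m$, so $\Lambda$ has no vector of degree $2$ and $e=m$. Hence $T\ne\N$. Denote its invariants by $m_T,c_T,e_T,L_T,g_T$.

In each nonzero class mod $N$, the set $S$ is the union of the sets $a+NT$, over the generators $a$ of that class. So each such class contains a generator. Let $j$ of them contain more than one. Then
$$u:=e-N\,\ge\,j+e_T-1\,\ge\,1, \qquad u=o(N).$$
If $a$ is the only generator in its class, then $a+N(c_T-1)\notin S$. So this class contains at least $L_T$ elements of $S$ below $c$. The class of $0$ contains at least $c/N-g_T$ of them. By Proposition~\ref{universal}, $g_T\le(2e_T-1)L_T\le3(e_T-1)L_T$. Therefore
\begin{equation}\label{lambda}
\lambda:=L-c/N\,\ge\,(N-1-j)L_T-g_T\,\ge\,(N-1-3u)L_T,
\end{equation}
while
$$W=uL+N\lambda=uc/N+e\lambda.$$

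Eventually, then, $W\ge L$ and $W\ge N^2L_T/2$. As $m=Nm_T\le Nc_T\le2Ne_TL_T=o(N^2L_T)$, we get $W\ge(m+L)/2$. This excludes the second alternative. We also get $N^2\le2W=o(c)$.

It remains to show that $W\ge c/N+N^2-N-2$.

\smallskip
{\tiny $\bullet$} If $u\ge2$, then $W\ge c/N+N(N-1)+\big((u-1)c/N-3uN\big)$. The last term is eventually positive, since $N^2=o(c)$.

{\tiny $\bullet$} If $u=1$ and $L_T\ge2$, then eventually $\lambda\ge N$, and $W\ge c/N+N^2$.

{\tiny $\bullet$} If $u=1$ and $L_T=1$, then $j=0$ and $T=\vs{2,3}$. So $\lambda\ge N-2$ by \eqref{lambda}, and $W\ge c/N+(N+1)(N-2)$.

\smallskip
This excludes the first alternative and completes the proof.
\end{proof}

In particular, each integer is the Wilf number of only finitely many semigroups with $2<e<m$. We can also locate the least Wilf number on each level of the tree of numerical semigroups.

\begin{corollary} Among the numerical semigroups of genus $g$ with $2<e<m$, the least Wilf number is $3(g/2)^{2/3}+O(g^{1/3})$.
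\end{corollary}
\begin{proof} The lower bound follows from Theorem~\ref{main}, since $c>g$. For the upper bound, let $N=\lfloor(g/2)^{1/3}\rfloor$. The genus of $S(N,b)$ equals $3N-2$ for $b=2N$, and grows without bound by steps of $0$ or $1$. So it equals $g$ for some $b$. Then $c=g+O(g^{2/3})$, and \eqref{Wexample} applies.
\end{proof}

\section{Going further}\label{s:further}

Exceptions to \eqref{sharp} do occur. For instance, $\vs{5,6,7}$ has $c=10$ and $W=2$, whereas the minimum in \eqref{sharp} is $5$. Our proof proceeds by contradiction and gives no explicit bound on the exceptions. Every counterexample to Wilf's conjecture is one of them, so it would be valuable to list them all.

One may also ask for the best constants in \eqref{linear}. By Theorem~\ref{main} and Section~\ref{example}, the lower limit of $W/m$ over the semigroups with $2<e<m$ lies in $(0,1]$. Is it equal to $1$?

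\end{document}
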